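\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\bf\Large Eigenvalues and cliques in graphs:\\ a logarithmic spectral Tur\'an theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
\small\noindent{\bf Abstract:}
Nikiforov's spectral Tur\'an theorem states that the adjacency eigenvalues of a $K_{r+1}$-free graph with $m$ edges satisfy $\la_1^2\le(r-1)\sum_{i\ge2}\la_i^2$. We prove that small eigenvalues contribute much less than this inequality allows. If $\la_1^2=\Omega(m)$, then at the cost of a factor $1+\eps$ each term $\la_i^2$ can be multiplied by $\min\{1,C/\log(e+\la_1/(r|\la_i|))\}$, where $C$ does not depend on $r$. The resulting bound is sharp up to $1+\eps$ for regular Tur\'an graphs and has the right order for dense random graphs. Moreover, it is optimal for every shape of the spectrum: for each sequence with sum at most $1$, we determine up to an absolute constant factor the least clique number of a graph for which $(\la_2^2,\ldots,\la_n^2)/\la_1^2$ is weakly majorized by that sequence. We also obtain an inequality of Bollob\'as--Nikiforov type with logarithmic weights for any fixed number of eigenvalues.
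\end{minipage}
\end{center}

\section{Introduction}
A basic question of spectral extremal graph theory is how large a clique is forced by the spectrum of a graph; see the survey \cite{N11}. In this paper $G$ is a graph with $n$ vertices, $m\ge1$ edges and clique number $\omega(G)$. Its adjacency matrix $A=A(G)$ has eigenvalues $\la_1\ge\cdots\ge\la_n$. Logarithms are natural unless a base is shown.

Let $G$ be $K_{r+1}$-free. Using the theorem of Motzkin and Straus \cite{MS}, Wilf \cite{W} proved that $\la_1\le(1-1/r)n$, and Nikiforov \cite{N02} proved the stronger bound $\la_1^2\le(1-1/r)2m$. Since $2m=\sum_i\la_i^2$, the latter can be written as
\begin{equation}\label{Nik}
\la_1^2\le(r-1)\sum_{i\ge2}\la_i^2 .
\end{equation}
Much later work tries to extract more from the other eigenvalues. Bollob\'as and Nikiforov \cite{BN} conjectured that if $G$ is not complete, then
\begin{equation}\label{BNineq}
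\la_1^2+\la_2^2\le(r-1)\sum_{i\ge3}\la_i^2 .
\end{equation}
Lin, Ning and Wu \cite{LNW} proved the case $r=2$ by applying weak majorization to the squared eigenvalues, and Zhang \cite{Z} proved the regular case. A proof for all graphs was given in 2026 by Coutinho, Liu, Spier, Tang and Zhang \cite{CLSTZ}. Elphick, Linz and Wocjan \cite{ELW} proposed moving further positive eigenvalues to the left side; see also \cite{CSZ}. Liu, Tang and Zhang \cite{LTZ} showed that $\la_1$ can be replaced by $(\sum_{\la_i>0}\la_i^2)^{1/2}$ in Wilf's bound.

These inequalities are tight for regular Tur\'an graphs. For the random graph $G(n,1/2)$, whose clique number is about $2\log_2n$, none of them certifies even a $K_4$. A second line of work does give logarithmic bounds. Alon, Krivelevich and Sudakov \cite{AKS} (see also \cite{KS}) proved that a $d$-regular graph with $|\la_i|\le\la<d\le0.9n$ for all $i\ge2$ has an independent set of size at least $\frac{n}{2(d-\la)}\log(\frac{d-\la}{\la+1}+1)$. Nikiforov \cite{N06,N09} obtained related bounds for irregular graphs from the smallest eigenvalue. These results see the spectrum only through an extreme eigenvalue, so one large eigenvalue can destroy the logarithmic gain.

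Our first theorem joins the two lines. For $C,t>0$, define
$$\gamma_C(t)=\min\Big\{1,\frac{C}{\log(e+1/t)}\Big\},\qquad\gamma_C(0)=0.$$

\begin{theorem}\label{Thm-log}
For all $0<\eps\le1$ and $b\ge2$ there is $C=C(\eps,b)$ such that the following holds for every $r\ge2$. If $G$ is $K_{r+1}$-free and $2m\le b\la_1^2$, then
$$\la_1^2\le(1+\eps)(r-1)\sum_{i\ge2}\gamma_C\Big(\frac{r|\la_i|}{\la_1}\Big)\la_i^2 .$$
\end{theorem}

The case $b=2$ is the range $\la_1^2\ge m$, which contains every graph for which \eqref{Nik} certifies a triangle. For $G(n,1/2)$, Theorem \ref{Thm-log} gives a clique of order $\log n$.

Our second theorem shows that the logarithmic weight is correct for every distribution of the eigenvalues. For finite nonnegative sequences $x$ and $y$, padded with zeros to a common length, we write $x\prec_wy$ if for each $k$ the sum of the $k$ largest terms of $x$ is at most that of $y$. Given a finite sequence $\sigma=(\sigma_1,\sigma_2,\ldots)$ of positive numbers, let
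$$\omega_{\min}(\sigma)=\min\Big\{\omega(G):\ \Big(\frac{\la_2^2}{\la_1^2},\ldots,\frac{\la_n^2}{\la_1^2}\Big)\prec_w(\sigma_1^2,\sigma_2^2,\ldots)\Big\},$$
where $G$ ranges over graphs of all orders. Let $\rho(\sigma)$ be the positive solution $\rho$ of
\begin{equation}\label{rho}
\rho\sum_i\frac{\sigma_i^2}{\log(e+1/(\rho\sigma_i))}=1 .
\end{equation}
The solution is unique, because the left side increases continuously from $0$ to $\infty$.

\begin{theorem}\label{Thm-char}
There are absolute constants $c_1,c_2>0$ such that every finite sequence $\sigma$ of positive numbers with $0<\sum_i\sigma_i^2\le1$ satisfies
$$c_1\rho(\sigma)\le\omega_{\min}(\sigma)\le c_2\rho(\sigma).$$
\end{theorem}

Thus, for graphs with $\la_1^2\ge m$, no lower bound on the clique number that is monotone under this majorization order can beat Theorem \ref{Thm-log} by more than a constant factor. This includes every bound deduced from upper estimates on the $\ell_p$-norms of $(\la_2,\ldots,\la_n)/\la_1$, for any set of exponents $2\le p\le\infty$.

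For an example, let $2\le\ell\le r/2$, and let $\sigma$ have $r$ terms equal to $1/r$ and $\lfloor r\ell e^{2\ell}\rfloor$ terms equal to $e^{-\ell}/r$. Inequality \eqref{Nik} gives a clique of order $r/\ell$. The square sum and the largest term together force only order $(r/\ell)\log\ell$, by Theorem \ref{Thm-char} applied to a constant sequence. The whole sequence forces order $r$.

Our last theorem brings the same weights into \eqref{BNineq}. It needs no assumption on $m/\la_1^2$ and is of interest when $r$ is large.

\begin{theorem}\label{Thm-k}
For all $0<\eps\le1$ and $k\ge1$ there is $C=C(\eps,k)$ such that every $K_{r+1}$-free graph of order $n\ge k$ with $\la_k\ge0$ satisfies
$$\la_1^2+\cdots+\la_k^2\le\sum_{i>k}\Big((1+\eps)\,r\,\gamma_C\Big(\frac{r|\la_i|}{\la_1}\Big)+C\Big)\la_i^2 .$$
\end{theorem}

\section{The logarithmic spectral Tur\'an theorem}\label{Sec:2}
In this section we extend the Motzkin--Straus inequality to matrices split into many scales, and then deduce Theorem \ref{Thm-log}. Standard facts on matrix norms can be found in \cite{Bh}.

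For a real symmetric matrix $S$, let $|S|=(S^2)^{1/2}$, let $\|S\|$ be the spectral norm, and let $\|S\|_p=(\tr|S|^p)^{1/p}$. Passing to a principal submatrix $S[U]$ does not increase these norms. We write $\circ$ for the entrywise product and $J$ for the all-one matrix. For a nonnegative vector $w$, let $S^w$ be the matrix with entries $\sqrt{w_xw_y}\,S_{xy}$.

\begin{lemma}\label{Le-trace}
Let $S$ and $D$ be symmetric matrices with $\|D\|\le K$, and let $\Theta=\tr(|S|^3D|S|D)$. Then

\noindent{\rm(I)} $|\tr(SDSD)|\le\tr(S^2D^2)$;

\noindent{\rm(II)} $\max\{|\tr(S^3DSD)|,\ \tr(S^2DS^2D)\}\le\Theta\le\tr(S^4D^2)$;

\noindent{\rm(III)} $|\tr(S^2DSDSD)|\le K\Theta$ and $|\tr((SD)^4)|\le K^2\Theta$.
\end{lemma}
\begin{proof}
In an orthonormal eigenbasis of $S$ with eigenvalues $s_i$, we have $\tr(f(S)Dg(S)D)=\sum_{i,j}f(s_i)g(s_j)D_{ij}^2$. So (I) and (II) follow from $2xy\le x^2+y^2$ and $2x^2y^2\le x^3y+xy^3\le x^4+y^4$ for $x,y\ge0$. With $Y=SDS$, the traces in (III) are $\tr(YDY)$ and $\tr(YDYD)$, and $\|Y\|_2^2=\tr(S^2DS^2D)\le\Theta$.
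\end{proof}

\begin{lemma}\label{Le-split}
Let $L\ge1$, and let $F$ be a symmetric matrix with eigenvalues $\mu_i$. The terms of the spectral decomposition of $F$ can be grouped as $F=F_0+\cdots+F_q$ so that $\|F_j\|\le\exp(-2^{j+1}L)$ for $j\ge1$ and
$$\|F_0\|_2^2+\sum_{j\ge1}2^{1-j}\|F_j\|_2^2\le\sum_i\gamma_{9L}(|\mu_i|)\mu_i^2 .$$
\end{lemma}
\begin{proof}
Assign each $\mu_i\ne0$ to the least $j\ge0$ with $|\mu_i|>\exp(-2^{j+2}L)$. Then $\log(e+1/|\mu_i|)\le2^{j+2}L+1$, and hence $\min\{1,2^{1-j}\}\le\gamma_{9L}(|\mu_i|)$.
\end{proof}

The next theorem is our main tool. For $Z=J-A$, $q=0$ and $L\to\infty$, it reduces to the Motzkin--Straus inequality.

\begin{theorem}\label{Thm-MS}
Let $K\ge1$ and $L\ge10$, and let $H$ be a $K_{r+1}$-free graph. Let $Z$ be a symmetric matrix indexed by $V(H)$, with entries in $[-K,1]$, such that $Z_{xy}=1$ whenever $x=y$ or $xy\notin E(H)$. Let $w$ be a nonnegative vector. Suppose that $Z^w=S_0+\cdots+S_q$, where the $S_j$ are symmetric and $\|S_j\|\le\exp(-2^{j+1}L)$ for $j\ge1$. Then
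$$\|S_0\|_2^2+\sum_{j\ge1}2^{1-j}\|S_j\|_2^2\ge2\sum_xw_x-\Big(1+\frac{750K^2}{L}\Big)r .$$
\end{theorem}

As in \cite{MS}, we optimize over vertex weights. As in the greedy arguments of Shearer \cite{Sh} and of \cite{AKS,LTZ}, we then pass to the neighborhood of one vertex. To control all scales at once, we optimize over the splitting of the matrix as well, and we average over the position of the scales.

\begin{proof}
We may assume $q\ge1$ and $V(H)\neq\emptyset$. For $a>0$ put $\beta_j=\exp(2^ja)$, and for a symmetric matrix $M$ define
$$g_a(M)=\min\Big\{\sum_{j=0}^q2^{-j}\|M_j\|_2^2+\sum_{j=1}^q\beta_j\|M_j\|_4^4:\ M=M_0+\cdots+M_q,\ M_j\text{ symmetric}\Big\}.$$
This function is convex and finite, hence continuous, and $2^{-q-1}\|M\|_2^2\le g_a(M)\le\|M\|_2^2$. For $0\le s\le r$, let
$$f_s(a)=\max\Big\{2\sum_xv_x-g_a(Z^v):\ v\ge0,\text{ the support of $v$ contains no }K_{s+1}\Big\}.$$
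The maximum exists, since the domain is closed and $\|Z^v\|_2^2\ge\sum_xv_x^2$. Each $f_s$ is non-increasing. We have $f_0=0$, and unit weight on one vertex shows that $f_s\ge1$ for $s\ge1$.

\begin{claim}\label{Cl-shift}
$f_s(2L)\ge f_s(L)/3$.
\end{claim}
\begin{proof}
Replace a splitting $(M_0,\ldots,M_q)$ by $(M_0+M_1,M_2,\ldots,M_q,0)$. Since $\|M_0+M_1\|_2^2\le3(\|M_0\|_2^2+\frac12\|M_1\|_2^2)$, we obtain $g_{2L}(M)\le3g_L(M)$. Also $g_{2L}(M/3)\le g_{2L}(M)/9$. The claim follows on replacing $v$ by $v/3$.
\end{proof}

\begin{claim}\label{Cl-step}
Let $s\ge1$, and suppose that $f_s$ is differentiable at $a\ge L$. Then
$$f_s(a)-f_{s-1}(a)\le1+\frac{K^2}{L}-675K^2\,\frac{f_s'(a)}{f_s(a)}.$$
\end{claim}
\begin{proof}
Let $v$ attain $f_s(a)$, and restrict all matrices to the support of $v$. This does not change $g_a(Z^v)$. Put $N=\sum_xv_x$ and $M=Z^v$, and let $M=M_0+\cdots+M_q$ attain $g_a(M)$. Sums involving $\beta_j$ run over $1\le j\le q$.

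\smallskip
\emph{Optimality conditions.} For a vector $\xi$ with all $\xi_y\ge-1$, put $D=\diag(\xi)$ and $v'_y=v_y(1+\xi_y)$. Then $Z^{v'}=\sum_j(I+D)^{1/2}M_j(I+D)^{1/2}$. Hence $2\sum_yv'_y-g_a(Z^{v'})$ is at least
$$P(\xi):=2\sum_yv_y(1+\xi_y)-\sum_{j\ge0}2^{-j}\tr\big((M_j+M_jD)^2\big)-\sum_j\beta_j\tr\big((M_j+M_jD)^4\big).$$
In particular $P(\xi)\le f_s(a)=P(0)$, so the linear part of the polynomial $P$ vanishes. That is,
\begin{equation}\label{row}
\sum_{j\ge0}2^{-j}(M_j^2)_{yy}+2\sum_j\beta_j(M_j^4)_{yy}=v_y\qquad\text{for every }y.
\end{equation}
Summing over $y$ gives
\begin{equation}\label{tot}
\|M_j\|_2^2\le2^jN,\qquad\|M_j\|_4^4\le N/\beta_j\ \ (j\ge1),\qquad f_s(a)=N+\sum_j\beta_j\|M_j\|_4^4\le\tfrac32N .
\end{equation}
Perturbing $M_j$ and $M_0$ in opposite directions gives
\begin{equation}\label{stat}
2^{-j}M_j+2\beta_jM_j^3=M_0\qquad(j\ge1).
\end{equation}
Finally, if we keep $v$ and the splitting fixed and vary $a$, we get a smooth lower bound for $f_s$ which touches it at $a$. Therefore
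\begin{equation}\label{env}
-f_s'(a)=\sum_j2^j\beta_j\|M_j\|_4^4 .
\end{equation}

\emph{Passing to a neighborhood.} Choose a vertex $x$ with probability $v_x/N$, and let $\xi_y=-Z_{xy}$. Then $-1\le\xi_y\le K$, and $v'$ is supported on the neighbors of $x$ in the support of $v$. That set contains no $K_s$. Thus $f_s(a)-f_{s-1}(a)\le P(0)-P(\xi)$. As the linear part of $P$ vanishes,
\begin{align*}
P(0)-P(\xi)=\sum_{j\ge0}2^{-j}\tr(M_jDM_jD)+\sum_j\beta_j\Big(&4\tr(M_j^3DM_jD)+2\tr(M_j^2DM_j^2D)\\
&+4\tr(M_j^2DM_jDM_jD)+\tr((M_jD)^4)\Big).
\end{align*}
By \eqref{stat},
\begin{equation}\label{main}
\sum_{j\ge0}2^{-j}\tr(M_jDM_jD)+2\sum_j\beta_j\tr(M_j^3DM_jD)=\tr(M_0DMD).
\end{equation}
Put $\Theta_j=\tr(|M_j|^3D|M_j|D)$. Since $2+2+4K+K^2\le9K^2$, Lemma \ref{Le-trace} yields
\begin{equation}\label{loss}
f_s(a)-f_{s-1}(a)\le\E\tr(M_0DMD)+9K^2\sum_j\beta_j\,\E\Theta_j .
\end{equation}
Let $z_y=\sqrt{v_y}\,\xi_y$. For symmetric matrices $B$ and $B'$, let $B\star B'$ have entries $B_{yy'}B'_{yy'}/\sqrt{v_yv_{y'}}$. Then $\tr(BDB'D)=z^T(B\star B')z$, and $\E zz^T=M^2/N$. For positive semidefinite $R$, the triangle inequality for $\|R^{1/2}M\|_2$ therefore gives
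\begin{equation}\label{tri}
\E z^TRz=\frac{\tr(RM^2)}N\le\frac1N\Big(\sum_{i\ge0}\sqrt{\tr(RM_i^2)}\Big)^2 .
\end{equation}

\emph{The first term of \eqref{loss}.} Let $T=M_0\star M=M_0\circ Z$. For every real vector $\xi$, equations \eqref{main} and \eqref{row} and Lemma \ref{Le-trace} (I), (II) show that $|z^TTz|\le\sum_yv_y\xi_y^2=z^Tz$. So $\|T\|\le1$. Also $\|T\|_2\le K\|M_0\|_2\le K\sqrt N$. By \eqref{tot}, we get $\tr(|T|M_0^2)\le N$, and $\tr(|T|M_i^2)\le\|T\|_2\|M_i\|_4^2\le KN\beta_i^{-1/2}$ for $i\ge1$. Now \eqref{tri} with $R=|T|$ gives
\begin{equation}\label{first}
\E\tr(M_0DMD)\le\Big(1+\sqrt K\sum_i\beta_i^{-1/4}\Big)^2\le\big(1+2\sqrt Ke^{-a/2}\big)^2 .
\end{equation}

\emph{The other terms.} Fix $j\ge1$ and let $R=|M_j|^3\star|M_j|$, so that $\Theta_j=z^TRz$. Lemma \ref{Le-trace} (II) shows that $0\preceq R\preceq\diag((M_j^4)_{yy}/v_y)$. By \eqref{row}, for all $i\ge0$,
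\begin{equation}\label{coarse}
\tr(RM_i^2)\le\sum_y\frac{(M_j^4)_{yy}(M_i^2)_{yy}}{v_y}\le2^i\|M_j\|_4^4 .
\end{equation}
For large $i$ we need a different estimate. By Cauchy--Schwarz and \eqref{row},
$$(|M_j|^3)_{yy}\le\sqrt{(M_j^2)_{yy}(M_j^4)_{yy}}\le v_y\sqrt{2^j/\beta_j}.$$
Since $|M_j|^3$ is positive semidefinite, its $(y,y')$ entry has modulus at most $\sqrt{v_yv_{y'}}\sqrt{2^j/\beta_j}$. Hence $\|R\|_2^2\le(2^j/\beta_j)\|M_j\|_2^2\le4^jN/\beta_j\le N$, and for $i\ge1$,
\begin{equation}\label{fine}
\tr(RM_i^2)\le\|R\|_2\|M_i\|_4^2\le N\beta_i^{-1/2}.
\end{equation}
In \eqref{tri}, use \eqref{coarse} for $i\le j+1$ and \eqref{fine} for $i\ge j+2$. We have $\sum_{i\le j+1}2^{i/2}\le5\cdot2^{j/2}$ and $\sum_{i\ge j+2}\beta_i^{-1/4}\le2/\beta_j$. Therefore
\begin{equation}\label{second}
\E\Theta_j\le\frac{50\cdot2^j\|M_j\|_4^4}{N}+\frac8{\beta_j^2}.
\end{equation}

Substitute \eqref{first} and \eqref{second} into \eqref{loss}, and apply \eqref{env}. This gives
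$$f_s(a)-f_{s-1}(a)\le\big(1+2\sqrt Ke^{-a/2}\big)^2+144K^2e^{-2a}-\frac{450K^2f_s'(a)}{N}.$$
As $a\ge L\ge10$, the first two terms sum to at most $1+5K^2e^{-a/2}\le1+K^2/L$. Since $N\ge\frac23f_s(a)$, the claim follows.
\end{proof}

For $s\ge1$, the monotone function $\log f_s$ is differentiable almost everywhere, and Claim \ref{Cl-shift} gives
$$\int_L^{2L}-\frac{f_s'(a)}{f_s(a)}\,da\le\log\frac{f_s(L)}{f_s(2L)}\le\log3 .$$
Average Claim \ref{Cl-step} over $a\in[L,2L]$ and sum over $s=1,\ldots,r$. As $1+675\log3<750$, we obtain
$$2\sum_xw_x-g_{2L}(Z^w)\le f_r(2L)\le\frac1L\int_L^{2L}f_r(a)\,da\le\Big(1+\frac{750K^2}{L}\Big)r .$$
For $a=2L$ the hypothesis reads $\|S_j\|\le1/\beta_j$, so $\beta_j\|S_j\|_4^4\le\|S_j\|_2^2/\beta_j\le2^{-j}\|S_j\|_2^2$. Thus $g_{2L}(Z^w)\le\|S_0\|_2^2+\sum_{j\ge1}2^{1-j}\|S_j\|_2^2$, and the theorem follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm-log}.}
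Set $T=10\sqrt b/\eps$, $K=e^T$, $L=9000K^2/\eps$ and $C=9L$. If $|\la_n|\ge(1-\eps/4)\la_1$, then $\la_n$ has weight $1$, and its term alone suffices because $(1+\eps)(1-\eps/4)^2\ge1$. So assume $\la_1+\la_n\ge\eps\la_1/4$.

Let $u$ be a nonnegative unit eigenvector for $\la_1$, and let $U=\{x:\la_1u_x^2\ge1/K\}$. We first show that
\begin{equation}\label{mass}
\sum_{x\notin U}u_x^2\le\eps/12 .
\end{equation}
Choose an ordered pair $(x,y)$ with probability $A_{xy}u_xu_y/\la_1$. Both marginals equal $(u_x^2)$. The random variable $Y=\la_1u_xu_y$ satisfies $\E Y\le1$ and $\E(1/Y)\le2m/\la_1^2\le b$. Since $(\log Y)^2\le Y+1/Y-2$, we have $\E(\log Y)^2\le b$.

Let $h_x$ be the point of $[-1,1]$ nearest to $T^{-1}\log(\la_1u_x^2)$, with $h_x=-1$ if $u_x=0$. Truncation to $[-1,1]$ is odd and $1$-Lipschitz, so $|h_x+h_y|\le2|\log Y|/T$. For the vector $z=(u_xh_x)$ this gives
$$\frac{\eps\la_1}4\,z^Tz\le z^T(A+\la_1I)z=\frac{\la_1}2\,\E(h_x+h_y)^2\le\frac{2b\la_1}{T^2}.$$
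Hence $z^Tz\le\eps/12$. As $h_x=-1$ outside $U$, this proves \eqref{mass}.

For $x,y\in U$, put $w_x=ru_x^2$ and $Z_{xy}=1-\theta A_{xy}/(\la_1u_xu_y)$, where $\theta=(r-1)/r$. Then $-K\le Z_{xy}\le1$, and
$$Z^w=(uu^T-\theta F)[U],\qquad\text{where }F=\frac r{\la_1}(A-\la_1uu^T).$$
Split $F$ by Lemma \ref{Le-split}. Since $F_0u=0$, we have $\|uu^T-\theta F_0\|_2^2=1+\theta^2\|F_0\|_2^2$. Apply Theorem \ref{Thm-MS} to $G[U]$, with $S_0=(uu^T-\theta F_0)[U]$ and $S_j=-\theta F_j[U]$ for $j\ge1$. Writing $\Sigma=\sum_{i\ge2}\gamma_C(r|\la_i|/\la_1)\la_i^2/\la_1^2$, we obtain
$$1+(r-1)^2\Sigma\ge2r\Big(1-\frac\eps{12}\Big)-\Big(1+\frac\eps{12}\Big)r=r-\frac{\eps r}4 .$$
Since $r\le2(r-1)$, it follows that $(r-1)\Sigma\ge1-\eps/2\ge1/(1+\eps)$. \hfill$\Box$

\medskip
One consequence is a spectral description of the graphs for which \eqref{Nik} is tight only up to a large factor $\kappa$.

\begin{cor}
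For every $0<\eps\le1$ there is $C'$ with the following property. Let $G$ be $K_{r+1}$-free with $\la_1^2\ge m$, and write $\sum_{i\ge2}\la_i^2=\kappa\la_1^2/(r-1)$. Then the eigenvalues $\la_i$ with $i\ge2$ and $|\la_i|\ge e^{-C'\kappa}\la_1/r$ have square sum at least $(1-\eps)\la_1^2/(r-1)$.
\end{cor}
\begin{proof}
Apply Theorem \ref{Thm-log} with $C=C(\eps/2,2)$, and let $C'=2C/\eps$. The remaining eigenvalues have weight at most $\eps/(2\kappa)$. They contribute at most $\frac\eps2\la_1^2/(r-1)$ to a weighted sum that is at least $(1-\frac\eps2)\la_1^2/(r-1)$.
\end{proof}

\section{Proofs of Theorems \ref{Thm-char} and \ref{Thm-k}}
We use the following standard description of weak majorization. It shows in particular that $\prec_w$ is preserved when sequences are concatenated.

\begin{lemma}[{\cite[4.B.2]{MOA}}]\label{Le-maj}
For vectors $x,y$ of equal length, $x\prec_wy$ if and only if $\sum_i\varphi(x_i)\le\sum_i\varphi(y_i)$ for every continuous increasing convex function $\varphi$.
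\end{lemma}

The extremal graphs for Theorem \ref{Thm-char} are built from one random piece for each scale of the spectrum. The pieces come from the next proposition, which is proved in the Appendix.

\begin{prop}\label{Prop-piece}
There is an absolute constant $C_0$ such that for all $0<\delta,\tau\le1/2$ there is a graph $\Gamma$, of some order $n'$, with $\omega(\Gamma)\le C_0\delta^{-1}\log(1/\tau)$, for which $Y=A(\Gamma)/(1-\delta)-J$ satisfies $\|Y\|\le\tau\delta n'$ and $\|Y\|_2^2\le8\delta n'^2$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{Thm-char}.}
Put $\rho=\rho(\sigma)$, and note that $\rho\ge1$.

We begin with the lower bound. Let $G$ satisfy the majorization condition, let $r=\omega(G)$, and let $C=C(1,2)\ge1$. Then $2m\le2\la_1^2$. The function $\psi(s)=1/\log(e+1/(r\sqrt s))$ is increasing, and $\psi(s/2)\ge\psi(s)/2$. So $\varphi(s)=\int_0^s\psi$ is increasing and convex, with $s\psi(s)/4\le\varphi(s)\le s\psi(s)$. By Theorem \ref{Thm-log} and Lemma \ref{Le-maj},
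$$1\le8Cr\sum_{i\ge2}\varphi(\la_i^2/\la_1^2)\le8Cr\sum_i\varphi(\sigma_i^2)\le8Cr\sum_i\frac{\sigma_i^2}{\log(e+1/(8Cr\sigma_i))}.$$
Comparing with \eqref{rho}, we get $\rho\le8Cr$.

For the upper bound, put $t_i=\rho\sigma_i$ and $\mu=\sum_it_i^2\le\rho^2$. For $j\ge0$, let
$$I_j=\{i:2^j\le\log(e+1/t_i)<2^{j+1}\},\qquad a_j=\sum_{i\in I_j}\frac{t_i^2}{\log(e+1/t_i)},\qquad\tau_j=\exp(-2^{j+1}).$$
Then $\sum_ja_j=\rho$ and $2^ja_j\le\sum_{i\in I_j}t_i^2$, and $t_i>\tau_j$ for $i\in I_j$. Let $h$ be the least index with $a_0+\cdots+a_h\ge\rho/2$. Since $\sum_{j\ge h}a_j\ge\rho/2$, we have
\begin{equation}\label{median}
2^h\le2\mu/\rho\le2\rho .
\end{equation}
Let $\mathcal J=\{j\le h:a_j\ge2^j/16\}$ and $a=\sum_{j\in\mathcal J}a_j$. By \eqref{median}, $a\ge\rho/2-2^{h+1}/16\ge\rho/4$.

Set $\eta=1/1000$. For $j\in\mathcal J$, let $\delta_j=\eta2^j/a_j\le16\eta$. Apply Proposition \ref{Prop-piece} with $\delta=\delta_j$ and $\tau=2^{-j}\tau_j$, obtaining a graph $\Gamma_j$ of order $n_j$ and a matrix $Y_j$. The join $\Gamma$ of these graphs satisfies
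\begin{equation}\label{clique}
\omega(\Gamma)\le\sum_{j\in\mathcal J}\frac{3C_02^j}{\delta_j}\le\frac{3C_0}\eta\,\rho .
\end{equation}
Let $B$ be the matrix on $V(\Gamma)$ which equals $A(\Gamma_j)/(1-\delta_j)$ on each piece and equals $1$ between different pieces. Give each vertex $x$ of $\Gamma_j$ the weight $p_x=a_j/(an_j)$, so that $\sum_xp_x=1$. Then
$$B^p=J^p+Y,\qquad\text{where }Y=\bigoplus_{j\in\mathcal J}\frac{a_j}{an_j}Y_j .$$
Let $s_1\ge s_2\ge\cdots$ be the singular values of $B^p$, followed by zeros.

\begin{claim}\label{Cl-weighted}
We have $s_1\ge1/2$ and $\rho^2(s_2^2,s_3^2,\ldots)\prec_w128\eta\,(t_1^2,t_2^2,\ldots)$.
\end{claim}
\begin{proof}
The $j$th block of $\rho Y$ has spectral norm at most $4a_j\delta_j2^{-j}\tau_j=4\eta\tau_j$. So each of its squared eigenvalues is less than $128\eta t_i^2$ for every $i\in I_j$. The sum of its squared eigenvalues is at most $128a_j^2\delta_j\le128\eta\sum_{i\in I_j}t_i^2$. Hence they are weakly majorized by $128\eta(t_i^2)_{i\in I_j}$. By concatenation, the squared eigenvalues of $\rho Y$ are weakly majorized by $128\eta(t_i^2)_i$. The matrix $J^p$ has rank one and norm one. Thus $s_{i+1}$ is at most the $i$th singular value of $Y$, and $s_1\ge1-\|Y\|\ge1/2$.
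\end{proof}

It remains to remove the weights. For $x\in V(\Gamma_j)$, let $g_x=\sqrt{1-\delta_j}$. Given a large integer $\nu$, replace each $x$ by a class of $\lfloor\nu p_x/g_x^2\rfloor$ vertices. Join two vertices from the classes of $x$ and $y$ independently with probability $g_xg_yB_{xy}\in[0,1]$. The resulting graph $G_\nu$ is a subgraph of a blow-up of $\Gamma$, so $\omega(G_\nu)\le\omega(\Gamma)$.

All limits below are in probability as $\nu\to\infty$. Write $A_\nu=A(G_\nu)$. Since $\E\tr((A_\nu-\E A_\nu)^4)=O(\nu^3)$, we have $\|A_\nu-\E A_\nu\|/\nu\to0$. The matrix $\E A_\nu/\nu$ is constant on blocks, and in the basis of normalized class indicators it tends to $B^p$. So for each fixed $i$, the $i$th singular value of $A_\nu/\nu$ tends to $s_i$. Moreover,
$$\frac{\|A_\nu\|_2^2}{\nu^2}\to\sum_{x,y}\frac{p_xp_yB_{xy}}{g_xg_y}.$$
Within a piece, $B_{xy}/(g_xg_y)=B_{xy}^2$. Between $\Gamma_i$ and $\Gamma_j$, it is at most $1+\delta_i+\delta_j=B_{xy}^2+\delta_i+\delta_j$. By \eqref{median}, the limit exceeds $\|B^p\|_2^2$ by at most
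$$2\sum_{j\in\mathcal J}\frac{a_j\delta_j}a\le\frac{16\eta2^h}\rho\le\frac{32\eta\mu}{\rho^2}=32\eta\sum_i\sigma_i^2 .$$

Now consider the sequence $(\la_i^2/\la_1^2)_{i\ge2}$ of $G_\nu$. By Claim \ref{Cl-weighted}, for each fixed $k$ the sum of its $k$ largest terms tends to a limit that is at most $512\eta$ times the corresponding sum for $(\sigma_i^2)$. Its total sum tends to a limit that is at most $4(128+32)\eta\sum_i\sigma_i^2$. The first bound is needed only for $k$ up to the length of $\sigma$, and the second covers all larger $k$. As $640\eta<1$, some $G_\nu$ satisfies the majorization condition. By \eqref{clique}, $\omega_{\min}(\sigma)\le3000C_0\rho$. \hfill$\Box$

\medskip
For Theorem \ref{Thm-k} we need a classical inequality of Schur, and a clustering statement which is proved in the Appendix.

\begin{lemma}\label{Le-Schur}
If $Y_{xy}=\langle a_x,b_y\rangle$ with $|a_x|\le\alpha$ and $|b_y|\le\beta$ for all $x,y$, then $\|Y\circ S\|\le\alpha\beta\|S\|$ for every matrix $S$.
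\end{lemma}
\begin{proof}
For vectors $f,g$, we have $f^T(Y\circ S)g=\sum_l(f\circ a^l)^TS(g\circ b^l)$, where $a^l$ and $b^l$ list the $l$th coordinates of the $a_x$ and the $b_y$. Now apply Cauchy--Schwarz.
\end{proof}

\begin{prop}\label{Prop-cluster}
For all $k\ge1$ and $0<\delta<1$ there is $0<\eta<1$ with the following property. Let $X\ne0$ be the Gram matrix of vectors $v_x\in\mathbb R^k$, and suppose that $\|A-X\|_2\le\eta\|X\|_2$ for a symmetric $(0,1)$-matrix $A$. Then there is a family $\mathcal U$ of disjoint index sets with $\sum_{U\in\mathcal U}|U|^2\ge(1-\delta)\|X\|_2^2$ such that, for each $U\in\mathcal U$, we have $|U|\ge\eta\|X\|_2$ and all $v_x$ with $x\in U$ lie within distance $\delta$ of one unit vector $e_U$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{Thm-k}.}
Let $\delta=\eps/16$ and $L=750/\delta$, take $\eta$ from Proposition \ref{Prop-cluster}, and set
$$C=\max\{\eta^{-2},\ 9L(1+\log(2/\eta))\}.$$
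Let $X$ be the part of the spectral decomposition of $A$ belonging to $\la_1,\ldots,\la_k$. It is the Gram matrix of vectors $v_x\in\mathbb R^k$. If $\|A-X\|_2>\eta\|X\|_2$, then $\sum_{i\le k}\la_i^2\le C\sum_{i>k}\la_i^2$ and we are done. Otherwise, let $\mathcal U$ be given by Proposition \ref{Prop-cluster}. Put $c=2r/(\eta\la_1)$, and split $F=c(A-X)$ by Lemma \ref{Le-split}.

Fix $U\in\mathcal U$ and let $Y=X[U]-J$. Then $Y_{xy}=\langle e_U,v_y-e_U\rangle+\langle v_x-e_U,v_y\rangle$. So $|Y_{xy}|\le3\delta$, and $\|Y\circ S\|\le3\delta\|S\|$ for all $S$ by Lemma \ref{Le-Schur}. The entrywise reciprocal of $X[U]$ is $R=J-Y+Y\circ Y-\cdots$. With $\kappa=1/(1-3\delta)\le2$, it follows that
$$0<R_{xy}\le\kappa,\qquad\|R\circ S\|\le\kappa\|S\|,\qquad\|R\circ S\|_2\le\kappa\|S\|_2 .$$
Let $Z=J-R\circ A[U]=-c^{-1}R\circ F[U]$, and let $w_x=r/|U|$ for $x\in U$. Then $Z^w=\sum_jS_j$, where
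$$S_j=-\frac r{c|U|}\,R\circ F_j[U].$$
As $|U|\ge\eta\la_1$, we have $r/(c|U|)\le1/2$, and so $\|S_j\|\le\|F_j\|$. Theorem \ref{Thm-MS} applies to $G[U]$ with $K=1$ and gives
$$(1-\delta)|U|^2\le\frac{\kappa^2r}{c^2}\Big(\|F_0[U]\|_2^2+\sum_{j\ge1}2^{1-j}\|F_j[U]\|_2^2\Big).$$
Summing over the disjoint sets $U\in\mathcal U$, we obtain
$$(1-\delta)^2\sum_{i\le k}\la_i^2\le\kappa^2r\sum_{i>k}\gamma_{9L}(c|\la_i|)\la_i^2 .$$
Here $\kappa^2/(1-\delta)^2\le1/(1-8\delta)\le1+\eps$. For $s\ge1$ we have $\log(e+1/t)\le(1+\log s)\log(e+1/(st))$. Taking $s=2/\eta$ shows that $\gamma_{9L}(c|\la_i|)\le\gamma_C(r|\la_i|/\la_1)$, and the theorem follows. \hfill$\Box$

\section{Concluding remarks}
For graphs with $\la_1^2\ge m$, we have found the order of the clique number forced by majorization bounds on the other eigenvalues. We have not tried to optimize the constants, and three questions are left open.

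\begin{itemize}
\item Because of the factor $1+\eps$, Theorem \ref{Thm-log} does not imply \eqref{Nik} exactly.
\begin{prob}
Does Theorem \ref{Thm-log} hold with $\eps=0$?
\end{prob}
For $r=2$ it does. The identity $\tr A^3=0$, on which \cite{LNW} is based, gives $\la_1^3\le\sum_{i\ge2}|\la_i|^3$, and $t\le\gamma_2(2t)$ for $0\le t\le1$.

\item The hypothesis $2m\le b\la_1^2$ is used to bound the entries of $Z$. Our argument gives no uniform estimate for sparser graphs.
\begin{prob}
Determine the order of $\omega_{\min}(\sigma)$ when $\sum_i\sigma_i^2$ is unbounded.
\end{prob}

\item Theorem \ref{Thm-char} ignores the signs of the eigenvalues. Inequality \eqref{BNineq} and Theorem \ref{Thm-k} show that large positive eigenvalues carry extra information.
\begin{prob}
Find the analogue of Theorem \ref{Thm-char} in which the positive and the negative eigenvalues are bounded by separate sequences.
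\end{prob}
\end{itemize}

\section{Appendix}
Here we prove Propositions \ref{Prop-piece} and \ref{Prop-cluster}. The first uses a special case of a theorem of Le, Levina and Vershynin, which extends a result of Feige and Ofek \cite{FO}.

\begin{lemma}[{\cite[Theorem 2.1]{LLV}}]\label{Le-LLV}
There is an absolute constant $C_1$ such that, for $d=\delta n_0\ge1$, the random graph $H=G(n_0,\delta)$ has the following property with probability at least $1-1/n_0$. Whenever deleting all edges at some set of at most $10n_0/d$ vertices leaves a graph $H'$ of maximum degree at most $2d$, we have $\|A(H')-\delta(J-I)\|\le C_1\sqrt d$.
\end{lemma}

\noindent{\bf Proof of Proposition \ref{Prop-piece}.}
Let $C_2$ be a large absolute constant. Put $n_0=\lceil C_2/(\delta\tau^2)\rceil$ and $d=\delta n_0$, and let $H=G(n_0,\delta)$. By Chebyshev's inequality, a given vertex has degree above $2d$ with probability at most $1/d$. So with probability at least $9/10$ there are at most $10n_0/d\le n_0/2$ such vertices. For $s=\lceil4\delta^{-1}\log d\rceil+1$, the expected number of independent sets of size $s$ is at most
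$$\Big(\frac{en_0}s\,e^{-\delta(s-1)/2}\Big)^s\le\frac1d .$$
Hence some $H$ has at most $10n_0/d$ vertices of degree above $2d$, has no independent set of size $s$, and satisfies the conclusion of Lemma \ref{Le-LLV}.

Delete the vertices of degree above $2d$, leaving a graph $H''$ of order $n'\ge n_0/2$, and let $\Gamma$ be its complement. Then $\omega(\Gamma)<s=O(\delta^{-1}\log(1/\tau))$ and
$$Y=-\frac{A(H'')-\delta(J-I)}{1-\delta}-I .$$
Thus $\|Y\|\le2C_1\sqrt d+1\le\tau d/2\le\tau\delta n'$. At most $(2d+1)n'\le6\delta n'^2$ entries of $Y$ equal $-1$, and the others equal $\delta/(1-\delta)\le2\delta$. So $\|Y\|_2^2\le8\delta n'^2$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{Prop-cluster}.}
Put $N=\|X\|_2$. Fix $0<\theta<1/(32k^2)$, small in terms of $k$ and $\delta$. We then take $\eta\le\theta^2$ small, and $o(1)$ refers to $\eta\to0$. Since $X$ has rank at most $k$, every index set $T$ satisfies
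\begin{equation}\label{rank}
\ell(T):=\sum_{x\in T}|v_x|^2=\tr X[T]\le\sqrt k\,\|X[T]\|_2\le\sqrt kN .
\end{equation}
Also $\sum_yX_{xy}^2\le\|X\|\,|v_x|^2$, so deleting $T$ reduces $\|X\|_2^2$ by at most $2N\ell(T)$. We make three deletions.

First, delete $T=\{x:|v_x|>2k\}$. By \eqref{rank},
$$\ell(T)/\sqrt k\le\|X[T]\|_2\le|T|+\eta N\le\ell(T)/(4k^2)+\eta N,$$
so $\ell(T)=o(N)$.

Second, delete all $x$ with $|v_x|<1/(4k)$. Each entry removed at this step has $|X_{xy}|<1/2$, and hence $|X_{xy}|\le|A_{xy}-X_{xy}|$. The loss is at most $\eta^2N^2$.

Third, partition the ball of radius $2k$ into cells of diameter at most $\theta/(4k)$, whose number depends only on $k$ and $\theta$. Delete the indices in every cell that contains fewer than $\sqrt\eta N$ remaining indices. The deleted set $T$ again has $\ell(T)=o(N)$.

The remaining set $W$ satisfies $\|X[W]\|_2\ge(1-o(1))N$, and $|W|\le16k^{5/2}N$ by \eqref{rank}. Any two surviving cells, possibly equal, span at least $\eta N^2$ entries, so one of these has $|A_{xy}-X_{xy}|\le\sqrt\eta\le\theta$. On such a block $X$ varies by at most $\theta$. Therefore every entry of $X[W]$ is within $2\theta$ of $0$ or $1$.

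Write $x\sim y$ if $|X_{xy}-1|\le2\theta$. Since $X_{xx}\ge1/(16k^2)>2\theta$, we have $x\sim x$. Consequently $|v_x-v_y|^2\le8\theta$ if $x\sim y$, and $|v_x-v_y|^2\ge2-8\theta$ otherwise. By the triangle inequality, $\sim$ is an equivalence relation on $W$. Let $\mathcal U$ be the set of its classes. Each class is a union of surviving cells, so it has size at least $\sqrt\eta N\ge\eta N$. Its vectors lie within $\sqrt{8\theta}+2\theta\le\delta$ of one unit vector. Finally,
$$\Big(\sum_{U\in\mathcal U}|U|^2\Big)^{1/2}\ge\|X[W]\|_2-2\theta|W|\ge\big(1-32k^{5/2}\theta-o(1)\big)N\ge\sqrt{1-\delta}\,N .$$
This proves the proposition. \hfill$\Box$

\end{document}
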